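\documentclass[aps,prl,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Asymptotic law for the tunneling phase of the Haldane model in a deep optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive in closed form the next-to-nearest tunneling $t_1=|t_1|e^{i\varphi}$ of the Haldane model, for atoms in a honeycomb lattice of large depth $s$ with a periodic vector potential of amplitude $\alpha$. The error bounds are uniform for $\alpha$ up to a small multiple of $\sqrt{s}$. The result takes the place of the Peierls substitution, whose failure in this system was known from numerical calculations, and displays two regimes: \textit{(i)} at fixed $\alpha$ the phase is asymptotic to $3\alpha/(2\sqrt{s})$ and is opposite in sign to the Peierls phase; \textit{(ii)} for larger amplitudes it saturates at $2\pi/(3\ln s)$, and the topological gap approaches $2\sqrt{3}\pi t_0^2$ divided by the lowest vibrational quantum of a well, $t_0$ being the nearest-neighbor tunneling. Both regimes originate from the interaction of two instantons that meet at an angle in the intermediate well.
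\end{abstract}

\maketitle

A vector potential $\bm A$ is usually introduced in a tight-binding model through the \textit{Peierls substitution} \cite{peierls,luttinger}: the amplitude for hopping from site $j$ to site $i$ is multiplied by $\exp(i\int_j^i\bm A\cdot d\bm r)$, with the integral taken on the segment joining them. This is how the phase $\varphi$ of the next-to-nearest tunneling $t_1$ was introduced in the Haldane model \cite{haldane}, and in its proposed realization with ultracold atoms \cite{shao}. The imaginary part of $t_1$ fixes both the gap at the Dirac points and the Chern number.

For that realization, Iba\~nez-Azpiroz \textit{et al.} \cite{ia14} extracted $t_1$ numerically, from the Bloch spectrum and from maximally localized Wannier functions. They found a phase that is much smaller than the Peierls value and depends on the lattice depth. Later calculations showed that only a narrow range of $\varphi$ is accessible, and that the topological region shrinks in deep lattices \cite{ia15,review}. Anomalous phases have also been found numerically for a square lattice in a uniform field \cite{gabrovski}, and bent Peierls paths have been used for extended orbitals \cite{herzog}. These works do not give the law that $\varphi$ actually obeys.

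On the analytical side, the nearest-neighbor tunneling $t_0$ is well understood \cite{hs84,lee}, also in a magnetic field \cite{hs87}. The rigorous tight-binding limits of Refs.~\cite{flw,sw} stop at this order, where the Haldane gap is absent. The gap itself has been treated for weak lattices \cite{cioni}, or perturbatively in $\bm A$ under a nondegeneracy assumption \cite{drouot}. The difficulty in a deep lattice is that $t_1$ is of order $t_0^2$, the size of the terms that are normally discarded. In one dimension such terms are known to contain logarithms, produced by the interaction between instantons \cite{bzj}.

In this Letter we obtain the asymptotic form of the modulus and of the phase of $t_1$ for the Hamiltonian of Refs.~\cite{shao,ia14}, with controlled errors, from the linear regime to saturation. We combine the idea of integrating over the delay between two instantons \cite{bzj} with the complex WKB method of Helffer and Sj\"ostrand \cite{hs87}. The new step is to follow the tunneled wave as it relaxes in the intermediate well. The estimates that justify the derivation are proved in the Appendices.

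We use units $\hbar=k_L=2m=1$, with $k_L$ the laser wave number, so that energies are measured in recoil units. Up to a constant, the Hamiltonian of Ref.~\cite{ia14} is $\hat H_0=(\hat{\bm p}-\alpha\bm a)^2+sU$, where
\begin{equation}
U=3+2\cos2Y+4\cos X\cos Y,\quad
\bm a=\frac{\bm e_z\times\nabla U}{2\sqrt3},
\end{equation}
with $X=3x/2$ and $Y=\sqrt3y/2$. It is convenient to write $\hat H_0=sP$,
\begin{equation}
P=(-ih\nabla-\beta\bm a)^2+U,\quad h=\frac1{\sqrt s},\quad\beta=\frac{\alpha}{\sqrt s}.
\end{equation}
We let $h\to0$ with $0\le\beta\le\beta_0$, where $\beta_0$ is a small constant that is fixed last. Negative $\alpha$ follows by complex conjugation. The letter $c$ denotes positive constants independent of $h$ and $\beta_0$.

The wells are the zeros of $U$. They form a honeycomb lattice, and we write $j\sim m$ for nearest neighbors. Near a well $U\simeq9r^2/4$, while the magnetic field is $b(1-U/3)$ with $b=3\sqrt3\beta/2$. Each well is therefore a Fock--Darwin oscillator, with frequencies
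\begin{equation}
\omega_\pm=\Omega\pm b,\qquad\Omega=\sqrt{9+b^2}.
\end{equation}
The corresponding quanta of $\hat H_0$ are $\omega_\pm\sqrt s$.

Let us first identify the tunneling paths. Exponential decay is measured by the Agmon distance $d$, the minimum of $\int\sqrt U|d\bm r|$ over paths. As shown in Appendix A, nearest neighbors are at distance $S=4-4\pi/(3\sqrt3)$, attained only on their bond. Next-to-nearest neighbors $j$ and $i$ are at distance $2S$, attained \textit{only on the broken line through their common neighbor} $m$. All other pairs are farther apart.

In the presence of the field, the motion in imaginary time $T$ is governed by
\begin{equation}
\partial_T\Phi+(\nabla\Phi+i\beta\bm a)^2=U,\quad
\dot{\bm q}=2(\nabla\Phi+i\beta\bm a).
\label{eq:hj}
\end{equation}
Let $W_j\simeq\Omega(\bm r-\bm r_j)^2/4$ be the stationary solution that describes the trajectories leaving well $j$, and let a bar denote $\beta\to-\beta$. Then $-\bar W_m$ describes the trajectories falling into well $m$. Both functions are holomorphic in $\bm r$ and $\beta$. At $\beta=0$ the instanton $\bm q_j(\tau)$ from $j$ to $m$ runs along the bond, with $\sqrt U=3/(1+2\cosh3\tau)$. The transverse curvature $\mathcal M=\partial_\perp^2W_j$ obeys
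\begin{equation}
\dot{\mathcal M}=\partial_\perp^2U-2\mathcal M^2,\qquad
\partial_\perp^2U=\tfrac92(1+\sqrt U),
\label{eq:riccati}
\end{equation}
so that it stays finite and positive. Hence the transverse critical point of $W_j+\bar W_m$ is nondegenerate, and the instanton persists for small $\beta$ as a complex trajectory. We take $\tau=0$ at the middle of the bond and the origin at $m$, and call $\theta_j$ the polar angle of site $j$. The linearized flow into the well is $\dot{\bm q}=-\Omega\bm q+ib\,\bm e_z\times\bm q$, which gives
\begin{equation}
q_{jx}\pm iq_{jy}=R_\pm e^{\pm i\theta_j-\omega_\pm\tau}+O(e^{-2\mu\tau}).
\label{eq:tail}
\end{equation}
Here and below $\mu=2.9<\omega_-$. Reflection in the bond combined with complex conjugation is a symmetry, so that $R_\pm$ are real. Moreover $\bar R_\pm=R_\mp$ and $R_\pm=2+O(b)$.

We now construct the tight-binding model to second order. Let $\ell_m(\bm r)$ be a smooth, symmetric substitute for $|\bm r-\bm r_m|$, equal near each bond to the coordinate along it, and fix a small length $\delta$. We define $P_j$ by adding to $U$, in every well $m\ne j$, a fixed symmetric bump, nonnegative, positive at $\bm r_m$, and supported in $\ell_m<\delta/4$. Let $u_j$ be its normalized ground state, with $u_j(\bm r_j)>0$ and energy $E$. Let $\mathcal G_j$ be the inverse of $P_j-E$ on the complement of $u_j$, with $\mathcal G_ju_j=0$. We also introduce $\chi_m=\chi(\ell_m)$, where $\chi$ rises from $0$ to $1$ in $(\delta/2,2\delta)$, with $\chi'$ proportional to $e^{-3(\ell-\delta)^2/2h}$ times a fixed smooth cutoff equal to $1$ near $\delta$. Then $v_j=u_j\prod_{m\ne j}\chi_m$ satisfies
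\begin{equation}
(P-E)v_j=\sum_{m\ne j}f_{jm}\equiv f_j,\quad f_{jm}=[P,\chi_m]u_j.
\end{equation}
For $j\sim m$ we set $t=-\langle u_m|f_{jm}\rangle$ and $\sigma=\langle v_m|v_j\rangle$. Both are real by the reflection symmetry, and (Appendix C)
\begin{equation}
t=e^{-[S+O(\beta)+o(1)]/h},\quad
\sigma=\frac th\left[2\tau_\delta+O(\sqrt h)\right],
\label{eq:tsigma}
\end{equation}
where $\tau_\delta$ is the time at which the instanton reaches $\ell_m=\delta$. We call \textit{negligible} any term of order $e^{-(2S+c)/h}$. For small $\beta_0$ such a term is exponentially smaller than $t^2$.

The excited states of the neighboring wells are included by taking
\begin{equation}
w_j=v_j-z_j,\qquad z_j=\sum_{m\sim j}\mathcal G_mf_{jm}.
\end{equation}
By the decay estimates recalled in Appendix A, for small $\delta$ a passage between neighboring wells costs a factor $o(\epsilon)$, with $\epsilon=e^{-0.9S/h}$, and any longer passage costs $o(\epsilon^2)$. Since $(P_m-E)\mathcal G_mf_{jm}=f_{jm}+tu_m$, we have
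\begin{equation}
(P-E)w_j=-t\sum_{m\sim j}u_m+O(\epsilon^2).
\label{eq:residual}
\end{equation}
Furthermore $\langle z_i|u_m\rangle=O(\epsilon^2)$, because $\mathcal G_mu_m=0$. The matrix $M_{ij}=\langle w_i|P-E|w_j\rangle$ is thus
\begin{equation}
M_{ij}=\langle f_i|v_j\rangle-\sum_{m\sim i,j}\langle f_{im}|\mathcal G_m|f_{jm}\rangle+O(\epsilon^3),
\label{eq:M}
\end{equation}
where the sum is over common neighbors. The first term is negligible beyond nearest neighbors (Appendix A). If $K$ is the adjacency matrix of the lattice, then $M=-tK+O(\epsilon^2)$, and the overlap matrix of the $w_j$ is $N=1+\sigma K+O(\epsilon^2)$. These bounds hold in operator norm, as the entries decay exponentially with the distance.

The two lowest bands are separated from the others by a gap of order $h$. From Eq.~(\ref{eq:residual}) and $u_m-w_m=O(\epsilon)$, the component of $w_j$ in the higher bands is $O(\epsilon^2)$, and removing it changes $M$ and $N$ by $O(\epsilon^3)$. Symmetric orthonormalization then yields Wannier functions for the two bands, in which $P-E$ is represented by
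\begin{equation}
N^{-1/2}MN^{-1/2}=M+t\sigma K^2+O(\epsilon^3).
\label{eq:lowdin}
\end{equation}
The construction respects all the lattice symmetries. Up to a negligible operator, Eq.~(\ref{eq:lowdin}) is therefore a Haldane model, and the nearest-neighbor element of $\hat H_0$ is $t_0=-st[1+O(e^{-c/h})]$.

We define $t_1$ as the matrix element of $\hat H_0$ from $j$ to $i$ when the path $j\to m\to i$ turns left, that is $\theta_i=\theta_j-2\pi/3$. Writing $\mathcal G_m$ as a time integral, Eqs.~(\ref{eq:M}) and (\ref{eq:lowdin}) give
\begin{equation}
t_1=\frac{t_0^2}{\sqrt s}\left\{\frac{h\sigma}t+\int_0^\infty[1-C(T)]\,dT+O(e^{-c/h})\right\},
\label{eq:t1C}
\end{equation}
where
\begin{equation}
C(T)=t^{-2}\langle f_{im}|e^{-T(P_m-E)/h}|f_{jm}\rangle.
\label{eq:C}
\end{equation}
This function measures the correlation between entering well $m$ through one bond and leaving it through another. In Appendix D we show that $C(T)\simeq e^{-F(\tau)}$, where $\tau=T+2\tau_\delta$ is the delay between the two instantons and $-hF$ is the leading term of $\Omega\,\bar{\bm q}_i(\tau/2)\cdot\bm q_j(\tau/2)$. From Eq.~(\ref{eq:tail}),
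\begin{equation}
F(\tau)=\Lambda_-e^{i\pi/3-\omega_-\tau}+\Lambda_+e^{-i\pi/3-\omega_+\tau},
\label{eq:F}
\end{equation}
with $\Lambda_\pm=\Omega R_\pm^2/2h=6\sqrt s\,[1+O(b)]$. The first term in Eq.~(\ref{eq:t1C}) supplies the missing interval $0<\tau<2\tau_\delta$, so that $\delta$ drops out. We obtain
\begin{equation}
t_1=\frac{t_0^2}{\sqrt s}\,(J+\mathcal E),\qquad
J=\int_0^\infty\left[1-e^{-F(\tau)}\right]d\tau.
\label{eq:main}
\end{equation}
The error, estimated in Appendix D, satisfies
\begin{equation}
\mathcal E=O(s^{-1/5}),\quad\im\mathcal E=O(\beta s^{-1/5})+O(s^{-n})
\label{eq:error}
\end{equation}
for every $n$, uniformly in $0\le\alpha\le\beta_0\sqrt s$.

The integral can be evaluated in terms of
\begin{equation}
L=\ln(6\sqrt s)+\gamma,\qquad\eta=bL/\omega_-,
\end{equation}
with $\gamma$ the Euler constant. Setting $\zeta=\omega_-\tau-\ln\Lambda_-$, we have $F=e^{-\zeta}[e^{i\pi/3}+\varrho\,e^{-i\pi/3}e^{-2b\zeta/\omega_-}]$, where $\varrho=\Lambda_+\Lambda_-^{-\omega_+/\omega_-}=e^{-2\eta}[1+O(b)]$. Replacing $e^{-2b\zeta/\omega_-}$ by $1$ preserves the bound $\re F\ge e^{-\zeta}/2$. It therefore changes the integrand by at most a constant times $b\varrho|\zeta|\exp(|\zeta|/2-\zeta-e^{-\zeta}/2)$, and $J$ by $O(b\varrho)$. What remains is an exponential integral, and up to $O(e^{-c/h})$
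\begin{align}
\omega_-J={}&\ln\Lambda_-+\gamma+\ln\left(e^{i\pi/3}+e^{-i\pi/3-2\eta}\right)\nonumber\\
&+O(be^{-2\eta}).
\label{eq:J}
\end{align}
The real part is $L+O(1)$. The imaginary part of the second logarithm is $\arctan(\sqrt3\tanh\eta)$, and the remainder is smaller than this by a factor $O(1/L)$, since $\eta e^{-2\eta}\le\tanh\eta$. The gap at the Dirac points is $\delta_D=6\sqrt3\,|\im t_1|$ \cite{haldane}. Thus, uniformly for $1/s\le\alpha\le\beta_0\sqrt s$,
\begin{align}
|t_1|&=\frac{t_0^2L}{\omega_-\sqrt s}\left[1+O(L^{-1})\right],
\label{eq:mod}\\
\varphi&=\frac{\arctan(\sqrt3\tanh\eta)}{L}\left[1+O(L^{-1})\right],
\label{eq:phi}\\
\delta_D&=\frac{6\sqrt3\,t_0^2}{\omega_-\sqrt s}\arctan(\sqrt3\tanh\eta)\left[1+O(L^{-1})\right].
\label{eq:gap}
\end{align}

Eq.~(\ref{eq:main}) and its consequences (\ref{eq:mod})--(\ref{eq:gap}) are the main result of this Letter. They contain no adjustable parameter. Since the model reproduces both bands up to $O(t_0^2e^{-c\sqrt s})$, they apply equally to the gauge-invariant parameters defined in Ref.~\cite{ia14} from the gap and the bandwidths.

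A first check is provided by the case $\alpha=0$, where Eq.~(\ref{eq:main}) reduces to $3\sqrt s\,t_1/t_0^2=L+O(s^{-1/5})$. For $s=10,20,30$ one has $L=3.5,3.9,4.1$, whereas the fits $|t_0|=1.16s^{0.95}e^{-1.634\sqrt s}$ and $t_1=0.78s^{1.85}e^{-3.404\sqrt s}$ published in Ref.~\cite{ia13} give $3.2,3.6,3.8$. The signs $t_0<0$ and $t_1>0$ also agree.

The dependence on the field is controlled by $\eta$, which separates two regimes.

\textit{(i)} For $\eta\ll1$, namely $\alpha\ll\sqrt s/\ln s$, the phase is linear in $\alpha$. At fixed $\alpha>0$ we can be more precise than Eq.~(\ref{eq:phi}). To first order in $b$ we have $F=6\sqrt s\,e^{-3\tau}[1+i\sqrt3\,b(\tau-\kappa/3)]$, where $\kappa=6\,\partial_b\ln R_+|_{b=0}$ is a pure number fixed by the classical trajectory. Hence $\im J=\sqrt3\,b(L-\kappa)/9$, and
\begin{equation}
\varphi=\frac{3\alpha}{2\sqrt s}\left[1-\frac\kappa L+O(s^{-1/5})\right].
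\label{eq:linear}
\end{equation}
Let us compare this with the Peierls phase. A left turn is given by the sites $(X,Y)=(\pi,\pi/3)$, $(0,2\pi/3)$, $(-\pi,\pi/3)$. Since $a_x=\sin2Y+\cos X\sin Y$, the segment from the first to the third carries the phase $\varphi_P=-2\pi\alpha/\sqrt3$, whose modulus is the value used in Refs.~\cite{shao,ia14}. The bonds carry no phase, being orthogonal to $\bm a$. The substitution therefore overestimates $|\varphi|$ by a factor that grows as $\sqrt s$. It also has the opposite sign. Applied to the true zero-field amplitudes, for which $t_1>0$, it predicts the \textit{opposite Chern number} for $1/s\le\alpha<\sqrt3/2$. In addition, it closes the gap at every multiple of $\alpha=\sqrt3/2$, whereas Eq.~(\ref{eq:gap}) shows that the gap stays open in the whole range $1/s\le\alpha\le\beta_0\sqrt s$.

\textit{(ii)} For $\eta\gg1$ the phase saturates,
\begin{equation}
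\varphi\simeq\frac{\pi}{3L},\qquad
\delta_D\simeq2\sqrt3\,\pi\,\frac{t_0^2}{\omega_-\sqrt s}.
\label{eq:plateau}
\end{equation}
The largest phase in $0\le\alpha\le\beta_0\sqrt s$ is thus asymptotic to $2\pi/(3\ln s)$. For $s$ between $5$ and $9$, $\pi/3L$ lies between $0.33$ and $0.30$, which is comparable with the accessible window, contained in $|\varphi|<0.45$, found numerically in Ref.~\cite{ia15}.

The origin of this behavior can be read from Eq.~(\ref{eq:F}). The atom tunnels through well $m$, and its path does not enclose the flux of the triangle $jmi$. It can leave the well along a new bond only after losing memory of the direction from which it arrived, which takes a time $\simeq L/\omega_-$. This memory is carried by two circular modes, and the field splits their relaxation rates. Once the slower mode dominates, $F$ has the phase $\pi/3$, the angle by which the path turns, and a further increase of the field cannot change it.

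In summary, we have derived the Haldane model, including its complex next-to-nearest tunneling, from a continuous Hamiltonian in the deep-lattice limit. At leading order the phase is given by Eq.~(\ref{eq:phi}), and depends on the field only through its value at the bottom of the wells. This accounts for the small slope, the dependence on the depth and the bounded range observed in Refs.~\cite{ia14,ia15}, and shows that the Peierls substitution fails even in sign. The results are asymptotic: we have not computed $\beta_0$ or the constants in the error bounds, and amplitudes $\alpha>\beta_0\sqrt s$ are not covered. Since $L$ is only $3$--$4$ at typical depths, quantitative comparisons should use Eq.~(\ref{eq:main}), which retains all orders in $1/L$.

\medskip
\textit{Appendix A: Distances and decay.}
Consider the regular hexagon centered at a well $j$, whose vertices are its three neighbors and three maxima of $U$. It consists of three equivalent rhombi. With $X'=X-\pi$, one of them is $|X'|+3|Y|\le\pi$, and contains the bond $X'=0$ from $j$ ($Y=-\pi/3$) to $m$ ($Y=\pi/3$). There $\cos Y\ge1/2$, so that
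\begin{align}
U&=(2\cos Y-1)^2+8\cos Y\sin^2\frac{X'}2\ge|\nabla g_0|^2,\nonumber\\
g_0&=\frac S2+\frac{2(2\sin Y-Y)}{\sqrt3}+\frac83\Big(1-\cos\frac{X'}2\Big),\nonumber
\end{align}
with equality only on the bond. The function $g_0$ extends continuously to the hexagon by rotation, vanishes at $j$, and equals $S$ at $m$. On the outer edges $Y=\pi/3-\vartheta$, $|X'|=3\vartheta$, with $0<\vartheta\le\pi/3$, one finds $dg_0/d\vartheta\ge4\sin(3\vartheta/2)-2\sin\vartheta>0$. Therefore every path from $j$ to the boundary of the hexagon has length at least $S$, with equality only for the three bonds. The hexagons of wells that are not nearest neighbors have disjoint interiors, and the statements made in the text follow.

Let $U_j$ be the potential of $P_j$, and let $d_j$ and $\tilde d_j$ be the distances from well $j$ for $U$ and $U_j$, respectively. For any bounded Lipschitz weight $g$ and $\psi_g=e^{g/h}\psi$,
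\begin{align}
\re\langle e^{2g/h}\psi|P_j\psi\rangle={}&\|(h\nabla-i\beta\bm a)\psi_g\|^2\nonumber\\
&+\langle\psi_g|U_j-|\nabla g|^2|\psi_g\rangle.\nonumber
\end{align}
Consequently $\|e^{g/h}e^{-TP_j/h}\psi\|$ does not increase with $T$ if
\begin{equation}
\partial_Tg+|\nabla g|^2\le U_j.
\label{eq:weight}
\end{equation}
We use the following standard results for nondegenerate wells \cite{hs84,hs87,carlsson}, in which $\lesssim$ denotes a local $L^2$ bound with an arbitrarily small loss in the exponent.
\textit{(a)} The low levels are given by the harmonic approximation. In particular $E=h[\Omega+o(1)]$ is simple, and apart from $E$ and the two lowest bands, which lie within $o(h)$ of it, the spectra of $P_j$ and $P$ lie above $E+2h$.
\textit{(b)} The function $u_j$ and its derivatives are $\lesssim e^{-\tilde d_j/h}$, and the norm of $\mathcal G_j$ between small neighborhoods of $\bm r$ and $\bm r'$ is $\lesssim e^{-d(\bm r,\bm r')/h}$.
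\textit{(c)} Near well $j$ and near the interior of its bonds, $d_j$ is smooth and equals $W_j$ at $\beta=0$.

For next-to-nearest neighbors the only minimal path crosses the bump at $m$, so that $\tilde d_i+\tilde d_j\ge2S+c$ everywhere. For more distant pairs already $d>2S$. By \textit{(b)}, $\langle f_i|v_j\rangle$ is negligible in both cases.

We also need that, for every fixed $T_0$,
\begin{equation}
C(T)=O(e^{-c/h}),\qquad0\le T\le2T_0.
\label{eq:short}
\end{equation}
We have $f_{jm}\lesssim e^{-D_j/h}$, with $D_j=\tilde d_j+\frac32(\ell_m-\delta)^2$. Let $d^{\varepsilon}$ be the distance for the potential $U+\varepsilon$. By Eq.~(\ref{eq:weight}), the propagator in Eq.~(\ref{eq:C}) between $\bm r'$ and $\bm r$ is $\lesssim e^{-[d^\varepsilon(\bm r,\bm r')-\varepsilon T]/h}$ for every $\varepsilon\ge0$. Let $\bm y_j$ be the point of the bond $jm$ with $\ell_m=\delta$. By uniqueness of the minimal path, $D_i(\bm r)+d(\bm r,\bm r')+D_j(\bm r')>2S$ except at $(\bm r,\bm r')=(\bm y_i,\bm y_j)$. For this pair $(d^\varepsilon-d)/\varepsilon\ge\frac12\int|d\bm r|/\sqrt{U+\varepsilon}$, the integral being taken on a minimal path for $d^\varepsilon$. The integral diverges as $\varepsilon\to0$, because the path approaches $m$. Hence $d^\varepsilon-2\varepsilon T_0>d$ for some $\varepsilon$, and Eq.~(\ref{eq:short}) follows by compactness.

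\medskip
\textit{Appendix B: Propagation near a well.}
We first recall the analytic WKB construction on a finite time interval \cite{sjostrand}. Let $\mathcal S_T\Phi$ solve Eq.~(\ref{eq:hj}) with initial value $\Phi$, holomorphic on a complex ball, in the absence of caustics. The function $\mathcal Ae^{-\mathcal S_T\Phi/h}$ is annihilated by $h\partial_T+P$ if
\begin{equation}
(\partial_T+\dot{\bm q}\cdot\nabla+\nabla^2\mathcal S_T\Phi)\mathcal A=h\nabla^2\mathcal A.
\label{eq:transport}
\end{equation}
Write $\mathcal A=\mathcal A_0\sum_nh^nk_n$, where $\mathcal A_0$ solves the equation at $h=0$, $k_0=1$, and $\mathcal A=1$ initially. In coordinates that move with the trajectories, $\partial_Tk_n=\mathcal A_0^{-1}\nabla^2(\mathcal A_0k_{n-1})$. Cauchy's inequality on $n$ nested balls gives $|k_n|\le(Bn^2)^nT^n/n!\le(B'n)^n$ on a slightly smaller ball, with constants $B,B'$. Truncation at $n\simeq1/(eB'h)$ then solves Eq.~(\ref{eq:transport}) up to $O(e^{-c/h})$. We set
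\begin{equation}
\mathcal R_T\Phi=\mathcal S_T\Phi-h\ln\mathcal A=\mathcal S_T\Phi+O(h).
\end{equation}
This map is holomorphic in $\Phi$ and in $\beta$.

Now take the origin at $m$. Let $\bm\xi$ be the origin or a point of a bond with $|\bm\xi|\le\delta$, and let $\bm\xi(T)$ be its zero-field motion toward the well. Define
\begin{equation}
\Phi_{\bm\xi}=-\nabla d_m(\bm\xi)\cdot(\bm r-\bm\xi)+\tfrac34(\bm r-\bm\xi)^2,\nonumber
\end{equation}
and let $|G|_\rho$ be the supremum of $|\nabla G|$ on the complex ball of radius $\rho$ around the current center. We call $\Phi$ \textit{admissible} if $|\Phi-\Phi_{\bm\xi}|_\rho\le\nu\rho$. We write $[\Phi]$ for $e^{-\Phi/h}$ times a smooth cutoff, equal to $1$ for $|\bm r-\bm\xi|\le\rho/4$ and to $0$ beyond $\rho/2$. Finally, let $\|\psi\|_\pm=\|e^{\pm D/h}\psi\|$, with $D=\min(d_m,S/2)$.

Choose $\nu$ small, then $\delta,\rho\ll\nu$, then $\beta_0\ll\nu\rho$. We claim that, for admissible phases and $1\le T\le2$,
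\begin{gather}
|\mathcal R_T\Phi-\mathcal R_T\Phi'|_{2\rho}\le e^{-\mu T}|\Phi-\Phi'|_\rho,
\label{eq:contract}\\
|\mathcal R_T\Phi-\Phi_{\bm\xi(T)}|_{2\rho}\le\nu\rho/2,
\label{eq:stable}\\
\|e^{-TP_m/h}[\Phi]-[\mathcal R_T\Phi]\|_-\le e^{-[c+\re\Phi(\bm\xi)+d_m(\bm\xi)]/h}.
\label{eq:step}
\end{gather}
The first two bounds also hold for $\mathcal S_T$, and for complex $\beta$.

To prove this, measure positions and momenta from the reference trajectory, in units of $\rho$. The Hamiltonian flow is then $C^1$-close, within $O(\delta+\rho+|\beta|/\rho)$, to the linear flow $\dot{\bm q}=2\bm p$, $\dot{\bm p}=9\bm q/2$. The latter preserves the plane $\bm p=3\bm q/2$ and dilates it by $e^{3T}$. By Cauchy's inequality the Hessian of $\Phi$ is $3/2+O(\nu)$ on the ball of radius $0.9\rho$. On this ball the map $\mathcal Q_T$ from initial to final positions has derivative $e^{3T}+O(\nu)$. It is thus injective, and for $T\ge1$ the new ball of radius $2\rho$ is covered by the image of the old ball of radius $\rho/2$. The differential of $\mathcal S_T$ is $G\mapsto G\circ\mathcal Q_T^{-1}$, of norm $e^{-3T}+O(\nu)$. That of $\mathcal R_T$ differs by $O(h)$, by Cauchy's inequality in $\Phi$ (all bounds remain valid if $\nu$ is doubled). This gives Eq.~(\ref{eq:contract}). Eq.~(\ref{eq:stable}) follows, since $|\mathcal S_T\Phi_{\bm\xi}-\Phi_{\bm\xi(T)}|_{2\rho}=O(\delta\rho+\rho^2+|\beta|)$.

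At intermediate times $T'$, on the support of the moving cutoff,
\begin{align}
\re\mathcal S_{T'}\Phi+d_m={}&\re\Phi(\bm\xi)+d_m(\bm\xi)\nonumber\\
&+\tfrac32|\bm r-\bm\xi(T')|^2+O(\nu\rho^2).\nonumber
\end{align}
The errors produced by the cutoff are located at $|\bm r-\bm\xi(T')|\ge\rho/4$. By scaling, the truncation error is $O(e^{-c_1\rho^2/h})$ with $c_1$ independent of $\nu$. For small $\nu$ both gains exceed the loss $O(\nu\rho^2)$. Duhamel's formula and Eq.~(\ref{eq:weight}) with $g=-D$ then give Eq.~(\ref{eq:step}). For $\bm\xi=0$ the same proof applies in the unweighted norm.

\medskip
\textit{Appendix C: Single-well states.}
For $\bm\xi=0$, Eqs.~(\ref{eq:contract}) and (\ref{eq:stable}) show that $\mathcal R_1$ has a fixed point modulo constants, $\mathcal R_1\Phi_*=\Phi_*+E'$. The fixed point of $\mathcal S_1$ is $W_m$, so that $\Phi_*=W_m+O(h)$ up to a constant. Evaluation at the origin gives $E'=h\Omega+O(h^2)$. By Eq.~(\ref{eq:step}), $[\Phi_*]$ is an approximate eigenvector of $e^{-P_m/h}$. Property \textit{(a)} then implies
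\begin{equation}
\|u_m-[\Phi_*]\|=O(e^{-c/h}),
\label{eq:ground}
\end{equation}
for a suitable constant $\Phi_*(0)=O(h\ln h)$.

This form extends along the bonds, as in Ref.~\cite{hs87}. Any point of the bond $jm$ with $\ell_m\ge\delta/2$ is reached in a finite time $T$, by the zero-field flow $\mathcal Q^0_T$ of $2\nabla d_j$, from a point $\bm r_0$ so close to $j$ that the error in Eq.~(\ref{eq:ground}), written for well $j$, is relatively exponentially small. We apply the WKB construction to $u_j=e^{-T(P_j-E)/h}u_j$ in a thin tube around this trajectory, and use the weight
\begin{equation}
g=\min(\tilde d_j,2S)-\varepsilon(1+T')\,\Theta\circ(\mathcal Q^0_{T'})^{-1}.\nonumber
\end{equation}
Here $\Theta\ge0$ is smooth, vanishes near $\bm r_0$, and equals $1$ wherever the cutoff of the tube differs from $1$. Since $|\nabla\Theta|^2$ is bounded by a multiple of $\Theta$, we have $\partial_{T'}g+|\nabla g|^2\le U_j-\varepsilon\Theta+O(\varepsilon^2\Theta)$, and Eq.~(\ref{eq:weight}) holds for small $\varepsilon$. With this weight the initial, cutoff and truncation errors are all $O(e^{-c/h})$. Thus, near each such point,
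\begin{equation}
u_j=e^{-[W_j+\Phi_*(0)+O(h)]/h}\left[1+O(e^{-c/h})\right],
\label{eq:bond}
\end{equation}
with a phase that is holomorphic in $\bm r$ and, apart from an additive constant, in $\beta$. Interpolation with \textit{(b)} makes the estimate pointwise and allows differentiation.

Between the two bumps, the current
\begin{equation}
\bm{\mathcal J}=h\left[u_j(h\nabla+i\beta\bm a)\bar u_m-\bar u_m(h\nabla-i\beta\bm a)u_j\right]\nonumber
\end{equation}
is conserved, and by Green's formula $t$ is its flux toward $m$. Away from the bond $d_j+d_m>S$, so that only a thin tube contributes to $t$ and $\sigma$. Let $n$ be the integral of $\bar u_mu_j$ on a cross section of the tube. By Eq.~(\ref{eq:bond}) and steepest descent, $n$ is of order $h^{-1/2}e^{-[S+O(\beta)]/h}$, the saddle being the point of the instanton. At that point $\bm{\mathcal J}=h\bar u_mu_j[\dot{\bm q}_j+O(h)]$. Hence $t=hn|\dot\ell_m|[1+O(h)]$, with $|\dot\ell_m|$ the longitudinal velocity. Integrating $\chi_j\chi_mn$ along the bond, and noting that the two cutoffs have width $O(\sqrt h)$, we obtain Eq.~(\ref{eq:tsigma}).

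\medskip
\textit{Appendix D: The correlation function.}
Near $\bm y_j$, Eq.~(\ref{eq:bond}) gives
\begin{equation}
f_{jm}=h\chi'\left[2\nabla\ell_m\!\cdot\!(\nabla W_j+i\beta\bm a)+3(\ell_m-\delta)+O(h)\right]u_j.\nonumber
\end{equation}
The bracket is close to $\dot\ell_m<0$. Up to an exponentially small relative error we can therefore write $-f_{jm}=e^{-\Phi_0/h}$, where
\begin{equation}
\Phi_0=\Phi^{\rm cl}+O(h),\qquad\Phi^{\rm cl}=W_j+\tfrac32(\ell_m-\delta)^2,\nonumber
\end{equation}
apart from a constant of order $h\ln h$. At $\beta=0$ the Hessian of $\Phi^{\rm cl}$ at $\bm y_j$ is diagonal. As $\delta\to0$ its longitudinal entry tends to $-3/2+3$, and its transverse entry tends to $3/2$ by Eq.~(\ref{eq:riccati}). Thus $\Phi_0$ is admissible with $\bm\xi=\bm y_j$, if $\delta$, then $\rho$, then $\beta_0$ are small. From now on we use Appendix B and Eq.~(\ref{eq:ground}) with this possibly smaller $\rho$. Since $D_j+d_m>S$ away from $\bm y_j$, we have $\|f_{jm}+[\Phi_0]\|_-\le e^{-(S+c)/h}$.

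Let $\Psi_j(T)=-e^{-T(P_m-E)/h}f_{jm}$, with $1\le T\le\ln^2h$, so that $e^{ET/h}=e^{o(1)/h}$. We iterate Appendix B, with a first step of length between $1$ and $2$ and then unit steps. After a fixed number of steps $|\bm\xi|\ll\nu\rho$, and Eq.~(\ref{eq:stable}) allows us to move the center to the origin. The resulting phase is $\Phi_*+G_j$, with
\begin{equation}
|G_j|_\rho=O(e^{-\mu T})
\label{eq:G}
\end{equation}
by Eq.~(\ref{eq:contract}). Again by contraction, the gradient of the iterated phase differs from that of $\mathcal S_T\Phi^{\rm cl}$ by $O(h)$, and its value by $O(h\ln^2h)$.

The instanton $\bm q_j=\bm q_j(\tau_\delta+T)$ is one of the trajectories generated by $\Phi^{\rm cl}$. Along it, the function $\mathcal S_T\Phi^{\rm cl}+\bar W_m$ has zero gradient and the constant value $S+O(\beta)$. Since $W_m+\bar W_m=\Omega r^2/2+O(r^3)$, the first property gives
\begin{equation}
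\nabla G_j(0)=-\Omega\bm q_j+O(h+e^{-2\mu T}).
\label{eq:grad}
\end{equation}
The second shows that $\re\Phi(\bm\xi)+d_m(\bm\xi)$ is as close to $S$ as we wish at every step, if $\beta_0$ is small and the center is moved late enough. Summing the errors (\ref{eq:step}), we get
\begin{equation}
\|\Psi_j-[\Phi_*+G_j]\|_-\le e^{-(S+c)/h}.
\label{eq:packet}
\end{equation}

To use this estimate in a scalar product we need a bound in the dual norm. Choose $\lambda>0$ with $\lambda D\le U_m$. The weight $g=D\tanh[\lambda(T'-T/2)]$, for $0\le T'\le T$, satisfies Eq.~(\ref{eq:weight}). As $\|f_{jm}\|_-\lesssim e^{-S/h}$, it yields
\begin{equation}
\|\Psi_j(T)\|_+\lesssim e^{-S(1-2e^{-\lambda T})/h}.\nonumber
\end{equation}
Likewise $\|[\Phi_*+G_j]\|_+\lesssim e^{-[S+O(\beta+e^{-\mu T})]/h}$, $\|[\Phi_*]\|_+\lesssim e^{O(\beta)/h}$ and $\|u_m\|_+\lesssim1$. For $T$ larger than a suitable fixed $T_0$ and for small $\beta_0$, these losses are smaller than the gains in Eqs.~(\ref{eq:ground}) and (\ref{eq:packet}). Now $\langle u_m|\Psi_j\rangle=t$ at all times, so that
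\begin{equation}
C(2T)=\frac{\langle\Psi_i|\Psi_j\rangle\langle u_m|u_m\rangle}{\langle\Psi_i|u_m\rangle\langle u_m|\Psi_j\rangle}.
\end{equation}
Let $\tilde C$ be the same ratio with each state replaced by its approximation. The bounds above give $C-\tilde C=O(e^{-c/h})(1+|\tilde C|)$.

To evaluate $\tilde C$, define
\begin{equation}
I[G]=-h\ln\int[\bar\Phi_*][\Phi_*]\,e^{-G/h}\,d\bm r.\nonumber
\end{equation}
For small $|G|_\rho$, steepest descent shows that the integral does not vanish, and that $I[G]$ is the critical value of $W_m+\bar W_m+G$, plus a constant, plus $O(h)$. The functional $I$ is holomorphic in $G$. By Cauchy's inequality its third derivative is bounded, and its second derivative at $G=0$ is the form $-\nabla G(0)\cdot\nabla G'(0)/\Omega+O(h|G|_\rho|G'|_\rho)$. With Eqs.~(\ref{eq:G}) and (\ref{eq:grad}),
\begin{align}
h\ln\tilde C(2T)&=I[\bar G_i]+I[G_j]-I[\bar G_i+G_j]-I[0]\nonumber\\
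&=\Omega\,\bar{\bm q}_i\cdot\bm q_j+O(he^{-\mu T}+e^{-3\mu T}).
\label{eq:cumulant}
\end{align}
Inserting Eq.~(\ref{eq:tail}), with $\tau=2T+2\tau_\delta$, we find
\begin{equation}
\tilde C=e^{-F(\tau)+O(\Gamma)},\quad\Gamma=e^{-\mu\tau/2}+h^{-1}e^{-3\mu\tau/2}.
\end{equation}

By Eq.~(\ref{eq:F}), $\re F\ge ce^{-3\tau}/h$. Since $3\mu/2>3$, for large $T_0$ it follows that $|\tilde C-e^{-F}|=O(\Gamma)\exp(-ce^{-3\tau}/h)$. Therefore
\begin{equation}
\int(e^{-F}-\tilde C)\,d\tau=O(h^{\mu/6}+h^{\mu/2-1})=O(h^{0.45}),
\label{eq:int}
\end{equation}
where the integral covers $T_0\le T\le\ln^2h$. At earlier times both $C$ and $e^{-F}$ are exponentially small, by Eq.~(\ref{eq:short}). For later times, note that Eq.~(\ref{eq:cumulant}) also holds for $i=j$, and gives $\|\Psi_j(T_1)\|^2\le2t^2$ at $T_1=\ln(1/h)$. The gap in \textit{(a)} then implies $|C(2T)-1|\le2e^{-4(T-T_1)}$ for $T\ge T_1$. The range $T>\ln^2h$ thus contributes less than any power of $h$. Together with Eqs.~(\ref{eq:tsigma}) and (\ref{eq:t1C}), this proves Eq.~(\ref{eq:main}) with $\mathcal E=O(h^{0.45})$.

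It remains to bound the imaginary part. The error in $\sigma$ is real, so that only Eq.~(\ref{eq:int}) matters. Additive constants in the phases cancel in $\tilde C$, and the left-hand side of Eq.~(\ref{eq:int}) is holomorphic in $\beta$ and real at $\beta=0$. In a complex disk $|\beta|\le c/\ln(1/h)$, the bound $\re F\ge ce^{-3\tau}/h$ still holds for $T\le T_1$, and $F=o(1)$ afterwards. Eq.~(\ref{eq:int}) is therefore valid in this disk. By the Schwarz lemma its imaginary part is $O(\beta h^{0.45}\ln h)$ there, and for larger real $\beta$ this bound follows from Eq.~(\ref{eq:int}) itself. As $h^{0.45}|\ln h|=O(s^{-1/5})$, this completes the proof of Eq.~(\ref{eq:error}).

\begin{thebibliography}{99}
\bibitem{peierls} R. Peierls, Z. Phys. \textbf{80}, 763 (1933).
\bibitem{luttinger} J. M. Luttinger, Phys. Rev. \textbf{84}, 814 (1951).
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).
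\bibitem{shao} L. B. Shao, S.-L. Zhu, L. Sheng, D. Y. Xing, and Z. D. Wang, Phys. Rev. Lett. \textbf{101}, 246810 (2008).
\bibitem{ia14} J. Iba\~nez-Azpiroz, A. Eiguren, A. Bergara, G. Pettini, and M. Modugno, Phys. Rev. A \textbf{90}, 033609 (2014); arXiv:1405.3835.
\bibitem{ia15} J. Iba\~nez-Azpiroz, A. Eiguren, A. Bergara, G. Pettini, and M. Modugno, Phys. Rev. B \textbf{92}, 195132 (2015); arXiv:1506.08281.
\bibitem{review} M. Modugno, J. Iba\~nez-Azpiroz, and G. Pettini, arXiv:1512.05995.
\bibitem{gabrovski} I. A. Gabrovski and L. Rademaker, arXiv:2609.00146.
\bibitem{herzog} J. Herzog-Arbeitman, Z.-D. Song, N. Regnault, and B. A. Bernevig, Phys. Rev. Lett. \textbf{125}, 236804 (2020), and references therein.
\bibitem{hs84} B. Helffer and J. Sj\"ostrand, Commun. Partial Differ. Equ. \textbf{9}, 337 (1984); Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42}, 127 (1985).
\bibitem{lee} K. L. Lee, B. Gr\'emaud, R. Han, B.-G. Englert, and C. Miniatura, Phys. Rev. A \textbf{80}, 043411 (2009).
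\bibitem{hs87} B. Helffer and J. Sj\"ostrand, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{14}, 625 (1987).
\bibitem{flw} C. L. Fefferman, J. P. Lee-Thorp, and M. I. Weinstein, Commun. Pure Appl. Math. \textbf{71}, 1178 (2018).
\bibitem{sw} J. Shapiro and M. I. Weinstein, Adv. Math. \textbf{403}, 108343 (2022).
\bibitem{cioni} F. Cioni, L. Cavicchi, F. Taddei, and M. Polini, arXiv:2606.24670.
\bibitem{drouot} A. Drouot, arXiv:1901.06281.
\bibitem{bzj} E. B. Bogomolny, Phys. Lett. B \textbf{91}, 431 (1980); J. Zinn-Justin, Nucl. Phys. B \textbf{192}, 125 (1981).
\bibitem{ia13} J. Iba\~nez-Azpiroz, A. Eiguren, A. Bergara, G. Pettini, and M. Modugno, Phys. Rev. A \textbf{87}, 011602(R) (2013); arXiv:1211.6893.
\bibitem{carlsson} U. Carlsson, Asymptotic Anal. \textbf{3}, 189 (1990).
\bibitem{sjostrand} J. Sj\"ostrand, \textit{Singularit\'es analytiques microlocales}, Ast\'erisque \textbf{95} (1982).
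\end{thebibliography}

\end{document}
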